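\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{A short proof of the Keevash--Sudakov--Verstra\"ete theorem\\ on even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nib}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\z}{\mathrm{z}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell\in\{2,3,5\}$ and let $k>2\ell$ be odd. Keevash, Sudakov and Verstra\"ete proved that a largest graph with no even cycle of length at most $2\ell$ and no cycle of length $k$ has asymptotically as many edges as a largest bipartite such graph. For $k>2\ell+2$, and for $(\ell,k)=(2,5)$, they also showed that the extremal graphs are incidence graphs of generalized polygons for infinitely many orders. We give a short, elementary proof of both results, including the stability form of the first. It uses breadth-first search and one count of non-returning walks, and needs no eigenvalues or pseudorandomness. The same argument gives the exact result for $k=2\ell+1$, which they left open for $\ell=3,5$.
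\end{abstract}

\section{Introduction}

For a family $\mc F$ of graphs, $\ex(n,\mc F)$ denotes the largest size of an $n$-vertex graph that is {\em $\mc F$-free}, meaning that no subgraph of it belongs to $\mc F$. Restricting to bipartite graphs defines $\z(n,\mc F)$. Erd\H{o}s and Simonovits~\cite{ES} conjectured that the two quantities agree asymptotically once enough short odd cycles are forbidden, and they proved that $\ex(n,\{C_4,C_5\})\sim\z(n,\{C_4\})$.

This paper concerns the family $\mc C_{2\ell}=\{C_4,C_6,\dots,C_{2\ell}\}$. By a {\em generalized $(\ell+1)$-gon of order $q$} we shall mean its incidence graph, that is, a $(q+1)$-regular bipartite graph of girth $2\ell+2$ and diameter $\ell+1$. Such a graph has $2(q^\ell+q^{\ell-1}+\dots+1)$ vertices. One exists whenever $\ell\in\{2,3,5\}$ and $q$ is a prime power: take a projective plane for $\ell=2$, and see \cite{Tits,Ben} for $\ell=3,5$.

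Keevash, Sudakov and Verstra\"ete~\cite{KSV} proved the conjecture for $\mc C_{2\ell}$ with these values of $\ell$, in a stability form, and went on to an exact result. Their route to the exact result shows that nearly extremal graphs are almost regular, bounds their eigenvalues, and proves a mixing lemma for almost regular bipartite graphs. The case $(\ell,k)=(2,5)$ takes a further argument.

Allen, Keevash, Sudakov and Verstra\"ete~\cite{AKSV} later treated other families by sparse regularity. Jiang, Longbrake and Ma~\cite{JLM} showed by expansion arguments that a large $\{C_{2\ell},C_k\}$-free graph of minimum degree at least $cn^{1/\ell}$ is bipartite, provided that $k$ is odd and $k\ge 3\ell(8\ell/c)^\ell+2\ell+2$. This does not reach the small values of $k$ covered by~\cite{KSV}.

\subsection{Main results}

We prove the following forms of Theorems 1.1 and 1.2 of \cite{KSV}. The first has error term $O(kn)$ in place of $o(n^{1+1/\ell})$.

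\begin{thm}\label{stability}
Fix $\ell\ge2$ and $c>0$, and let $k>2\ell$ be odd. Every $\mc C_{2\ell}\cup\{C_k\}$-free graph $G$ with $n$ vertices and average degree $d\ge cn^{1/\ell}$ has a bipartite subgraph $H$ with
\[ e(H)\ge d^{\ell+1}-O(kn). \]
If $k$ is fixed and $d\ge(1+o(1))(n/2)^{1/\ell}$, then $d\sim(n/2)^{1/\ell}$ and $e(H)\sim e(G)\sim(n/2)^{1+1/\ell}$. For $\ell\in\{2,3,5\}$ and fixed $k$ we have $\ex(n,\mc C_{2\ell}\cup\{C_k\})\sim\z(n,\mc C_{2\ell})$.
\end{thm}

\begin{thm}\label{exact}
For each $\ell\ge2$ there is a constant $K$ with the following property. Let $k>2\ell$ be odd, and let $n=2(q^\ell+q^{\ell-1}+\dots+1)$ for a real number $q\ge Kk$. If a $\mc C_{2\ell}\cup\{C_k\}$-free graph $G$ has $n$ vertices and at least $\frac12(q+1)n$ edges, then $q$ is an integer and $G$ is a generalized $(\ell+1)$-gon of order $q$. Whenever such a polygon exists,
\[ \ex(n,\mc C_{2\ell}\cup\{C_k\})=\z(n,\mc C_{2\ell})=\tfrac12(q+1)n. \]
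\end{thm}

Theorem \ref{exact} includes the pairs $(\ell,k)=(3,7)$ and $(5,11)$. These were left open in \cite{KSV}, and we know of no earlier proof for them.

The main new idea is to use the slack in the Moore bound. If a graph is only $b$ edges short of that bound, then the vertices missed by the Moore count are few in terms of $b$. On the other hand, an edge inside a part of a maximum cut forces many vertices to be missed. Comparing the two estimates replaces the whole pseudorandomness argument.

Several ingredients are borrowed. The choice of $H$ in Theorem \ref{stability} comes from \cite{KSV}, as does the plan of taking a maximum cut and growing paths from an edge inside a part. The walk count is due to Alon, Hoory and Linial~\cite{AHL}, and the degree bounds to Lam and Verstra\"ete~\cite{LV}. We prove all of these in full. The existence of generalized polygons and the prime number theorem are quoted only for the lower bound on $\z(n,\mc C_{2\ell})$.

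\subsection{Organization}

Section \ref{sec:sketch} outlines the argument for $4$-cycles. Sections \ref{sec:walks} and \ref{sec:degrees} contain four short lemmas, and Sections \ref{sec:stability} and \ref{sec:exact} deduce the two theorems. Some remarks follow in Section \ref{sec:remarks}.

\subsection{Notation}

The set of vertices at distance exactly $i$ from $v$ is $N_i(v)$, and $e(S)$ is the number of edges inside a set $S$. Implied constants depend only on $\ell$, and on $c$ in Theorem \ref{stability}. We write
\[ M(d)=2\sum_{i=0}^{\ell}(d-1)^i. \]
For $d\ge1$ this function is increasing and $M(d)\le2d^\ell$.

A {\em core} of a graph is a subgraph of largest average degree. If this average degree is $d$, then the core has minimum degree at least $d/2$, since deleting a vertex of smaller degree would raise the average.

\section{Sketch proof for $4$-cycles}\label{sec:sketch}

This section is for orientation only. Let $G$ be $\{C_4,C_5\}$-free with average degree $d$ and $n=\Theta(d^2)$ vertices. After passing to a core, all degrees have order $d$.

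\subsection{Stability}

Some vertex $v$ starts $d^3-O(d^2)$ non-returning walks of length three. The set $N_1(v)$ spans a matching and $N_2(v)$ spans $O(n)$ edges, so all but $O(n)$ of these walks end with an edge from $N_2(v)$ to $N_3(v)$. That edge determines the walk, so these two levels span a bipartite graph with $d^3-O(n)$ edges.

\subsection{Exact result}

Suppose that $n\le M(d)$ and that a maximum cut $H$ omits $b>0$ edges. Stability gives $b=O(d^2)$. The Moore count shows that there are only $O(bd^2)$ pairs consisting of an edge of $H$ and a vertex at distance more than two from it in $H$.

If $xy$ is an omitted edge, then $\Omega(d^2)$ vertices lie two steps from $y$ in $H$. As there is no $5$-cycle, nearly all of them are far from every edge of $H$ at $x$. So each end of an omitted edge accounts for $\Omega(d^3)$ pairs, and there are only $O(b/d)$ such ends. The omitted edges therefore form a $C_4$-free graph of average degree $\Omega(d)$. This forces $b=\Omega(d^3)$, a contradiction.

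\section{Counting walks}\label{sec:walks}

\subsection{Non-returning walks}

A walk $x_0x_1\dots x_r$ is {\em non-returning} if $x_{j+1}\ne x_{j-1}$ for $0<j<r$. The following lemma and its proof are from \cite{AHL}.

\begin{lem}\label{walks}
A graph with $n$ vertices, minimum degree at least $2$ and average degree $d$ has at least $nd(d-1)^i$ non-returning walks of length $i+1$, for each $i\ge0$. If equality holds for some $i\ge1$, the graph is regular.
\end{lem}

\nib{Proof.}
Choose $x_0x_1$ uniformly from the $nd$ directed edges, and then choose each $x_{j+1}$ uniformly from the neighbors of $x_j$ other than $x_{j-1}$. A directed edge $vw$ can follow $\deg(v)-1$ directed edges, and it follows each with probability $1/(\deg(v)-1)$. Hence every $x_jx_{j+1}$ is uniform, and $x_j=v$ with probability $\deg(v)/(nd)$.

The walk $x_0\dots x_{i+1}$ occurs with probability $p$, where $1/p=nd\prod_{j=1}^i(\deg(x_j)-1)$. The number of walks is $\mathbb E[1/p]$, and two applications of Jensen's inequality give
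\[ \log\mathbb E[1/p]\ge\log(nd)+\frac{i}{nd}\sum_v\deg(v)\log(\deg(v)-1)\ge\log(nd)+i\log(d-1). \]
The second uses the function $t\log(t-1)$, which is strictly convex on $[2,\infty)$. This also gives the statement on equality. \qed

\subsection{The slack in the Moore bound}

For an edge $e$ of a graph $H$, let $m(e)$ be the number of vertices whose distance in $H$ from both ends of $e$ exceeds $\ell$. The next lemma is the Moore bound of \cite{AHL} with these numbers retained.

\begin{lem}\label{moore}
Let $H$ be a $\mc C_{2\ell}$-free bipartite graph with $n$ vertices, minimum degree at least $2$ and average degree $h$. Then
\[ \sum_{e\in E(H)}m(e)\le e(H)\big(n-M(h)\big). \]
In particular $n\ge M(h)$, and equality implies that $H$ is a generalized $(\ell+1)$-gon of order $h-1$.
\end{lem}

\nib{Proof.}
Fix an edge $e$, and consider the non-returning walks of length at most $\ell+1$ that begin by crossing $e$ in either direction. Suppose that two of them finish at the same vertex. Delete the first step of both if they cross $e$ in the same direction, and of just one otherwise. This leaves two different non-returning walks with the same ends and total length at most $2\ell+1$. Their union contains a cycle, which is impossible as $H$ has girth at least $2\ell+2$.

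So the walks finish at distinct vertices, all within distance $\ell$ of an end of $e$. Summing over $e$ and using Lemma \ref{walks},
\[ \sum_e\big(n-m(e)\big)\ge\sum_{i=0}^\ell nh(h-1)^i=e(H)M(h). \]
If $n=M(h)$, then $H$ is regular by Lemma \ref{walks} and every $m(e)$ is zero, so the diameter is at most $\ell+1$. The girth of a bipartite graph with a cycle is at most twice its diameter. Hence the girth is $2\ell+2$ and the diameter is $\ell+1$. \qed

\section{Neighborhoods and degrees}\label{sec:degrees}

\subsection{Breadth-first search}

Part (i) below appears in \cite{LV}. A bound like (ii) is obtained in \cite{KSV} from the results of \cite{V} on cycles with chords, but a greedy argument is enough here.

\begin{lem}\label{levels}
Let $v$ be a vertex of a $\mc C_{2\ell}$-free graph $G$, and write $N_i=N_i(v)$.
\begin{itemize}
\item[(i)] For $0\le i<\ell$, each vertex of $N_i\cup N_{i+1}$ has at most one neighbor in $N_i$.
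\item[(ii)] If $G$ is also $C_k$-free for some odd $k>2\ell$, then $e(N_\ell)\le k|N_\ell|$.
\end{itemize}
\end{lem}

\nib{Proof.}
Let $T$ be a breadth-first search tree rooted at $v$, and call the components of $T-v$ {\em branches}. Suppose that $w\in N_i\cup N_{i+1}$ has two neighbors in $N_i$. The path joining them in $T$ has length $2j$ for some $1\le j\le i$, and its interior lies in the levels before $N_i$. Adding $w$ gives a cycle of length $2j+2$, so $j\ge\ell$. This proves (i). For $i=\ell$ it shows that a vertex of $N_\ell$ has at most one neighbor in $N_\ell$ in each branch.

If (ii) fails, then $G[N_\ell]$ has a core of minimum degree greater than $k$. In this core, greedily choose a path of length $k-2\ell-1\ge0$, say from $a$ to $w$. Fewer than $k$ neighbors of $w$ in the core lie on the path, and at most one lies in the branch of $a$. So the path extends by one edge to a vertex $a'$ in another branch. The path of length $2\ell$ from $a'$ to $a$ in $T$ completes a $C_k$. \qed

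\subsection{Bounding the maximum degree}

The following consequence is also taken from \cite{LV}.

\begin{lem}\label{degrees}
Let $G$ be a $\mc C_{2\ell}$-free graph with $n$ vertices and average degree $d\ge8$. Then $n\ge(d/4)^\ell$. If the minimum degree is at least $d/2$, then the maximum degree $\Delta$ satisfies $\Delta(d/4)^{\ell-1}\le n$.
\end{lem}

\nib{Proof.}
For the second statement, apply Lemma \ref{levels}(i) at a vertex of degree $\Delta$. For $1\le i<\ell$, each vertex of $N_i$ has at least $d/2-2\ge d/4$ neighbors in $N_{i+1}$, and no two vertices of $N_i$ share such a neighbor. Thus $|N_\ell|\ge\Delta(d/4)^{\ell-1}$. The first statement follows by applying the second to a core. \qed

\section{Proof of Theorem \ref{stability}}\label{sec:stability}

The bound on $e(H)$ is trivial if $d<8$. Passing to a core does not decrease $d$ or increase $n$, so in proving this bound we may also assume that the minimum degree is at least $d/2$. By Lemma \ref{degrees} and the hypothesis on $d$, we have $n=\Theta(d^\ell)$ and the maximum degree is $\Delta=O(d)$.

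By Lemma \ref{walks}, some vertex $v=x_0$ starts at least $d(d-1)^\ell=d^{\ell+1}-O(n)$ non-returning walks $x_0x_1\dots x_{\ell+1}$. Write $N_i=N_i(v)$, and discard the walks with $x_\ell\notin N_\ell$. Each of these has an index $i<\ell$ with $x_i\in N_i$ and $x_{i+1}\notin N_{i+1}$. Lemma \ref{levels}(i) leaves at most two choices for this step, so we discard at most $2\ell\Delta^\ell=O(n)$ walks.

In a remaining walk, $x_{i-1}$ is the only neighbor of $x_i$ in $N_{i-1}$, for $1\le i\le\ell$. Hence the pair $(x_\ell,x_{\ell+1})$ determines the walk, and $x_{\ell+1}\in N_\ell\cup N_{\ell+1}$. By Lemma \ref{levels}(ii), at most $2kn$ of these walks finish in $N_\ell$. The others give $d^{\ell+1}-O(kn)$ distinct edges between $N_\ell$ and $N_{\ell+1}$, and these edges form $H$.

Now fix $k$. For the original graph $G$ we have shown that
\[ d^{\ell+1}-O(n)\le e(H)\le e(G)=nd/2, \]
so $d^\ell\le n/2+O(n/d)$. If $d\ge(1+o(1))(n/2)^{1/\ell}$, it follows that $d\sim(n/2)^{1/\ell}$, and both ends of the display are asymptotic to $(n/2)^{1+1/\ell}$.

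Finally let $\ell\in\{2,3,5\}$, and let $q$ be the largest prime with $M(q+1)\le n$. The prime number theorem gives $q\sim(n/2)^{1/\ell}$. A generalized $(\ell+1)$-gon of order $q$, with isolated vertices added, shows that
\[ \ex(n,\mc C_{2\ell}\cup\{C_k\})\ge\z(n,\mc C_{2\ell})\ge(1+o(1))(n/2)^{1+1/\ell}. \]
The previous paragraph, applied to an extremal graph, gives the matching upper bound. \qed

\section{Proof of Theorem \ref{exact}}\label{sec:exact}

It is convenient to restate the theorem in terms of the average degree.

\begin{prop}\label{main}
For each $\ell\ge2$ there is a constant $K$ with the following property. Let $k>2\ell$ be odd, and let $G$ be a $\mc C_{2\ell}\cup\{C_k\}$-free graph with average degree $d\ge Kk$ and $n\le M(d)$ vertices. Then $G$ is a generalized $(\ell+1)$-gon of order $d-1$. In particular, $n=M(d)$.
\end{prop}

In Theorem \ref{exact} the average degree satisfies $d\ge q+1$, so $n=M(q+1)\le M(d)$. The proposition then shows that $G$ is a generalized polygon and that $d=q+1$. The last assertion of the theorem follows because the polygon is bipartite and has $\frac12(q+1)n$ edges.

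\nib{Proof of Proposition \ref{main}.}
We take $K$ large in terms of $\ell$. None of the implied constants below depends on $K$.

A core of $G$, with $n'$ vertices and average degree $d'$, satisfies $n'\le n\le M(d)\le M(d')$. If the proposition holds for the core, then all these inequalities are equalities and the core is $G$ itself. So we may assume that $G$ has minimum degree at least $d/2$. Since $n\le2d^\ell$, Lemma \ref{degrees} shows that the maximum degree is $O(d)$.

\nib{1. A maximum cut.}
Partition $V(G)$ into two parts so that the spanning subgraph $H$ of crossing edges is as large as possible. Each vertex keeps at least half of its edges, as otherwise we could move it, so $H$ has minimum degree at least $d/4$. Let $F$ be the graph formed by the remaining edges and their ends, and put $b=e(F)$. By Lemma \ref{moore}, it suffices to prove that $b=0$.

Theorem \ref{stability} with $c=1/2$, together with $n\le2d^\ell$, gives
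\begin{equation}\label{eq:b}
b\le nd/2-d^{\ell+1}+O(kn)=O(kd^\ell).
\end{equation}
From now on, distances and the numbers $m(e)$ refer to $H$. The average degree of $H$ is $h=d-2b/n$, and the derivative of $M$ is $O(d^{\ell-1})$ on $[h,d]$. Since $n\le M(d)$, Lemma \ref{moore} gives
\begin{equation}\label{eq:slack}
\sum_{e\in E(H)}m(e)\le\frac{nd}{2}\big(M(d)-M(h)\big)=O(bd^\ell).
\end{equation}

\nib{2. Edges of $F$ create slack.}
We claim that if $xy\in E(F)$, then every edge $e$ of $H$ at $x$ satisfies
\begin{equation}\label{eq:far}
m(e)\ge(d/16)^\ell.
\end{equation}
Let $B$ be the set of vertices that can be reached from $x$ in at most $\ell-1$ steps in $H-y$. Note that $y\notin B$. Any two vertices of $B$ are joined by a path of length at most $2\ell-2$ in $H[B]$. As $H$ has no cycle of length at most $2\ell$, a vertex outside $B$ has at most one $H$-neighbor in $B$. So a path in $H-B$ with fewer than $k$ vertices can be continued in at least $d/4-1-k\ge d/8$ ways.

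Fix a path in $H-B$ of length $k-2\ell-1\ge0$ starting at $y$, and continue it in $H-B$ by $\ell$ more steps in all possible ways. By the girth of $H$, different continuations finish at different vertices. We obtain at least $(d/8)^\ell$ vertices $u$, each joined to $y$ by a path $P_u$ of length $k-\ell-1$ in $H-B$. Discard the $O(d^{\ell-1})$ vertices within distance $\ell-1$ of $y$. At least $(d/16)^\ell$ vertices $u$ remain.

Suppose that a remaining $u$ is joined to $x$ by a path $Q$ in $H$ of length at most $\ell$. Then $Q$ avoids $y$, since $u$ was not discarded. As $u\notin B$, the path $Q$ has length exactly $\ell$, and all its vertices except $u$ lie in $B$. Thus $xy$, $P_u$ and $Q$ form a cycle of length $1+(k-\ell-1)+\ell=k$, a contradiction.

Moreover, $x$ and $y$ lie in the same part and $k-\ell-1\equiv\ell\pmod 2$, so no path in $H$ from $x$ to $u$ has length $\ell+1$. Each remaining $u$ is therefore at distance at least $\ell+2$ from $x$, and so is counted by $m(e)$. This proves (\ref{eq:far}).

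\nib{3. Conclusion.}
Suppose that $b>0$, and let $s=|V(F)|$. At least $sd/8$ edges of $H$ meet $V(F)$, so (\ref{eq:slack}) and (\ref{eq:far}) give
\[ \frac{sd}{8}\Big(\frac d{16}\Big)^\ell=O(bd^\ell). \]
Hence $b\ge\eps sd$ for some $\eps>0$ depending only on $\ell$. Thus $F$ is a $\mc C_{2\ell}$-free graph of average degree at least $2\eps d\ge8$, and Lemma \ref{degrees} gives $s\ge(\eps d/2)^\ell$. It follows that $b\ge\eps(\eps/2)^\ell d^{\ell+1}$. Since $d\ge Kk$ and $K$ is large, this contradicts (\ref{eq:b}). \qed

\section{Concluding remarks}\label{sec:remarks}

\noindent$\bullet$ The condition $k>2\ell$ in Theorem \ref{exact} is necessary for $\ell\in\{2,3,5\}$. Adding an edge inside one part of a generalized polygon creates only odd cycles. As observed in \cite{KSV}, if its ends were at distance two, then no new cycle has length between $5$ and $2\ell-1$. If $\ell\ge3$ and its ends were at distance four, then no triangle appears. For $(\ell,k)=(2,3)$, Ma and Yang~\cite{MY} proved that $\ex(n,\{C_3,C_4\})\ge\z(n,\{C_4\})+\Omega(n^{5/4})$.

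\medskip

\noindent$\bullet$ The paper \cite{KSV} also contains a pseudorandomness theorem for nearly extremal bipartite graphs and a bound on the chromatic number of dense $\mc C_{2\ell}\cup\{C_k\}$-free graphs. We neither use nor reprove these separate results.

\begin{thebibliography}{99}

\bibitem{AKSV} P. Allen, P. Keevash, B. Sudakov and J. Verstra\"ete, Tur\'an numbers of bipartite graphs plus an odd cycle, {\em J. Combin. Theory Ser. B} {\bf 106} (2014), 134--162.

\bibitem{AHL} N. Alon, S. Hoory and N. Linial, The Moore bound for irregular graphs, {\em Graphs Combin.} {\bf 18} (2002), 53--57.

\bibitem{Ben} C. T. Benson, Minimal regular graphs of girths eight and twelve, {\em Canad. J. Math.} {\bf 18} (1966), 1091--1094.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Compactness results in extremal graph theory, {\em Combinatorica} {\bf 2} (1982), 275--288.

\bibitem{JLM} T. Jiang, S. Longbrake and J. Ma, Bipartite-ness under smooth conditions, {\em Combin. Probab. Comput.} (2023); arXiv:2109.01311.

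\bibitem{KSV} P. Keevash, B. Sudakov and J. Verstra\"ete, On a conjecture of Erd\H{o}s and Simonovits: even cycles, {\em Combinatorica} {\bf 33} (2013), 699--732; arXiv:1107.4715.

\bibitem{LV} T. Lam and J. Verstra\"ete, A note on graphs without short even cycles, {\em Electron. J. Combin.} {\bf 12} (2005), N5; arXiv:math/0503623.

\bibitem{MY} J. Ma and T. Yang, On extremal numbers of the triangle plus the four-cycle, arXiv:2112.13689.

\bibitem{Tits} J. Tits, Sur la trialit\'e et certains groupes qui s'en d\'eduisent, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 2} (1959), 13--60.

\bibitem{V} J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, {\em Combin. Probab. Comput.} {\bf 9} (2000), 369--373.

\end{thebibliography}

\end{document}
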